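\documentclass[11pt]{article}
\usepackage{jheppub,amsmath,amssymb,booktabs}
\newcommand{\cW}{c_{\widetilde W}}
\newcommand{\cB}{c_{\widetilde B}}
\newcommand{\cG}{c_{\widetilde G}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Nonresonant Limits on Axion-Like Particles from a Dispersive Bound on Drell--Yan Production at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We derive new limits on the electroweak couplings of Axion-Like Particles (ALPs) from high-mass Drell--Yan production. A light ALP corrects the gauge boson propagators regardless of how it decays, but the correction is ultraviolet divergent. We show that unitarity and analyticity fix its minimum size in any universal completion. Below the scale $M$ of the heavy states, a coupling $g_V$ induces a vacuum polarization of at least $g_V^2\,sL/(96\pi^2)$. The optimal function $L$ is found in closed form: it tends to $\ln(64M^2/s)$ at low energy and never falls below $16/3$. An ALP therefore forces a deficit of events. For ALP masses up to $100\GeV$, CMS dilepton counts give $|\cW/f_a|<0.68\TeV^{-1}$ and $|\cB/f_a|<0.84\TeV^{-1}$ at 95\% CL, independently of the ALP width and gluon coupling at leading order. A reinterpretation of the CMS fit to the oblique parameter $\mathcal W$ tightens the first limit to $0.41\TeV^{-1}$ for ALPs that decay inside the detector. The corresponding limits from vector boson scattering are $0.75$ and $1.59\TeV^{-1}$.}

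\begin{document}
\maketitle

\section{Introduction}

Axion-Like Particles (ALPs) are the light pseudoscalars left behind when an approximate global symmetry is broken at a high scale. They appear in many extensions of the Standard Model (SM), and their interactions are described by an Effective Field Theory (EFT) with few parameters~\cite{Georgi}. Most searches must specify how the ALP decays. The resulting limits can be very strong, but each applies only to a window of masses, lifetimes and branching fractions~\cite{Brivio,BNT}.

Nonresonant searches avoid this restriction. Those based on gluon fusion~\cite{Gavela}, recently combined with other channels in a global fit~\cite{multiboson}, constrain products of the gluon coupling with the electroweak (EW) ones. Bonilla, Brivio, Machado-Rodr\'iguez and de Troc\'oniz~\cite{VBS} removed the need for a gluon coupling by using Vector Boson Scattering (VBS). They obtained $|\cW/f_a|<0.75\TeV^{-1}$ and $|\cB/f_a|<1.59\TeV^{-1}$ for $m_a\lesssim100\GeV$. Their signal is mostly quartic in the couplings, so these limits improve slowly with luminosity.

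Virtual ALPs also affect precision observables~\cite{BNT,Aiko} and drive the running of dimension-6 operators~\cite{Galda}. These effects are quadratic in the couplings, and they have been used in a global fit~\cite{Biekoetter}. However, they are ultraviolet (UV) divergent. A limit follows only after choosing a cutoff and assuming that the heavy sector does not cancel the loop.

In this paper we show that, for Drell--Yan (DY) production, no such cancellation can occur if the heavy sector is universal. We also determine exactly how small the effect can be. Three known ideas enter. DY tails measure the oblique parameters $\mathcal W$ and $\mathcal Y$~\cite{Barbieri,Farina}. Heavy universal states contribute positively to both~\cite{Cacciapaglia,McCullough}. Finally, an analytic form factor cannot be small on its cut if it is large at the origin, which is the basis of the Meiman--Okubo bounds~\cite{Meiman,Okubo,BGL}. These bounds do not apply directly, because DY probes timelike momenta above the ALP threshold, where the dispersion integrand changes sign. The new steps are to prove that the integral is positive nonetheless and to find its minimum.

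The Lagrangian and our assumptions are given in Sec.~\ref{sec:L}, and the bound in Sec.~\ref{sec:DY}. Section~\ref{sec:analysis} connects it to CMS measurements. The limits are presented in Sec.~\ref{sec:results} and compared with earlier ones in Sec.~\ref{sec:comparison}, before the conclusions in Sec.~\ref{sec:conclusions}. The minimization is carried out in App.~\ref{app:proof}. No simulation is used: all numbers follow from the formulas below and from published results.

\section{The ALP Effective Lagrangian and its Completion}\label{sec:L}

We consider the same interactions as Ref.~\cite{VBS},
\begin{equation}\label{eq.L}
\mathcal L=\frac12\partial_\mu a\,\partial^\mu a-\frac{m_a^2}{2}a^2
-\frac{g_B}{4}aB_{\mu\nu}\tilde B^{\mu\nu}
-\frac{g_W}{4}aW^i_{\mu\nu}\tilde W^{i\mu\nu}
-\frac{g_{agg}}{4}aG^A_{\mu\nu}\tilde G^{A\mu\nu},
\end{equation}
with $\tilde X_{\mu\nu}=\frac12\epsilon_{\mu\nu\rho\sigma}X^{\rho\sigma}$ and $(g_B,g_W,g_{agg})=4(\cB,\cW,\cG)/f_a$. The SM gauge couplings are called $g$ and $g'$. In terms of the weak angle $\theta$, the couplings to mass eigenstates are
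\begin{equation}\label{eq.phys}
g_{a\gamma\gamma}=s_\theta^2g_W+c_\theta^2g_B,\quad
g_{a\gamma Z}=s_{2\theta}(g_W-g_B),\quad
g_{aZZ}=c_\theta^2g_W+s_\theta^2g_B,\quad
g_{aWW}=g_W .
\end{equation}

We work at lowest order in $g,g'$ at fixed $g_W,g_B$, and neglect terms of relative order $m_Z^2/s$. The fields $V=W^i,B$ then behave as four independent Abelian fields. The sector that completes Eq.~\eqref{eq.L} may be strongly coupled. We assume only the following.
\begin{enumerate}
\item[(A)] \emph{Universality.} It couples to light quarks and leptons only through the gauge bosons. Its effect on DY is then a vacuum polarization $\Pi_V$, which obeys the usual once-subtracted dispersion relation with $\Im\Pi_V\ge0$~\cite{Cacciapaglia,McCullough}.
\item[(B)] \emph{Mass gap.} Its states appear at $s\ge M^2$. Below $M^2$ the only new cut in $\Pi_V$ is $V^*\to aV$.
\item[(C)] \emph{Analyticity.} The vertex $V^*\to aV$ equals $g_VF_V(s)$, with $F_V(0)=1$. The form factor $F_V$ is real for $s<M^2$ and analytic away from the cut $s\ge M^2$, with the standard regularity condition stated in App.~\ref{app:proof}.
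\end{enumerate}
The form factor is otherwise arbitrary, so it accounts for all higher-derivative corrections to the vertex. For numerical results we set $M=4\TeV$, the energy up to which Ref.~\cite{VBS} uses the EFT.

\section{General Characteristics of ALP Corrections to Drell--Yan Production}\label{sec:DY}

The new physics multiplies each $s$-channel propagator by
\begin{equation}
r_V(s)=\frac{1}{1+\Pi_V(s)} .
\end{equation}
A contact interaction corresponds to $r_W=1-\mathcal Ws/m_W^2$ and $r_B=1-\mathcal Ys/m_W^2$.

The amplitude for $V^*(p)\to aV(k)$ is $g_VF_V\,\epsilon^{\mu\nu\alpha\beta}\varepsilon_\mu(p)\varepsilon^*_\nu(k)p_\alpha k_\beta$, up to a phase. Its square, summed over polarizations, is $g_V^2|F_V|^2(s-m_a^2)^2/2$. We average over the three initial polarizations and include the phase space $(1-m_a^2/s)/8\pi$. The optical theorem then gives
\begin{equation}\label{eq.Im}
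\Im\Pi_V(s)\ge\frac{g_V^2\,s}{96\pi}\,w(s)\,|F_V(s)|^2,\qquad
w(s)=\Big(1-\frac{m_a^2}{s}\Big)^3\,\Theta(s-m_a^2),
\end{equation}
with equality for $s<M^2$. The remaining states lie above $M^2$, so they contribute positively to $\Re\Pi_V(s)$ for $s<M^2$. Hence
\begin{equation}\label{eq.disp}
\Re\Pi_V(s)\ge\frac{g_V^2\,s}{96\pi^2}\;\mathrm P\!\!\int_0^\infty\!ds'\,\frac{w(s')\,|F_V(s')|^2}{s'-s},\qquad 0<s<M^2 .
\end{equation}
For $F_V=1$ the integral diverges logarithmically, which is the running found in Ref.~\cite{Galda}. Its integrand is negative for $s'<s$, so one might expect that a suitable form factor could make it vanish. Analyticity forbids this.

\paragraph{The bound.} For every form factor satisfying (C) and every $\sigma=s/M^2\in(0,1)$,
\begin{equation}\label{eq.min}
\mathrm P\!\!\int_0^\infty\!ds'\,\frac{|F_V(s')|^2}{s'-s}\;\ge\;L(\sigma)\equiv
\frac{16}{3}\left[\sigma+(1-\sigma)\,\frac{{}_2F_1(\frac14,\frac34;2;1-\sigma)}{{}_2F_1(\frac14,\frac34;1;1-\sigma)}\right]^{-1}.
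\end{equation}
At each $\sigma$ there is a form factor that gives equality. The function $L$ is decreasing, with $L(1)=16/3$ and $L\simeq\ln(64/\sigma)$ for $\sigma\to0$. These statements are proved in App.~\ref{app:proof}, and some values are listed in Tab.~\ref{tab:L}.

\begin{table}[t]\centering
\begin{tabular}{c|cccccc}\toprule
$\sqrt s/M$&0.10&0.25&0.45&0.50&0.75&1\\\midrule
$L$&8.79&7.06&6.08&5.93&5.46&5.33\\
$\ln(64M^2/s)$&8.76&6.93&5.76&5.55&4.73&4.16\\\bottomrule
\end{tabular}
\caption{The function $L$ of Eq.~\eqref{eq.min} and its low-energy form.}\label{tab:L}
\end{table}

To include the ALP mass, write $w(s')=w(s)+[w(s')-w(s)]$ in Eq.~\eqref{eq.disp}. The first term is bounded by Eq.~\eqref{eq.min}. Since $w$ is non-decreasing, the second has a non-negative integrand. We keep only its part above $M^2$, where $w(s')\ge w(M^2)$, and use $\int_{M^2}^\infty|F_V|^2ds'/s'\ge\pi$ from Eq.~\eqref{eq.okubo}. This gives our central result,
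\begin{equation}\label{eq.main}
\boxed{\;\Re\Pi_V(s)\ge x_V(s)\equiv\frac{g_V^2\,s}{96\pi^2}\Big\{w(s)\,L(s/M^2)+\pi\big[w(M^2)-w(s)\big]\Big\}\;}
\end{equation}
for $0<s<M^2$ and any $m_a<M$. It follows that $|r_V|\le1/(1+x_V)$.

At low energy, the most favorable completion thus behaves like a hard cutoff at $8M$, rather than at $M$. The loop also stays finite and positive as $s$ approaches $M^2$, where a hard cutoff at $M$ would change its sign. For a light ALP, $x_V\ge g_V^2s/(18\pi^2)$ whatever the value of $M>\sqrt s$. With several light ALPs, $g_V^2$ is replaced by the sum of the squared couplings.

\subsection{Comments on the perturbative expansion}\label{sec:comments}

Equation~\eqref{eq.main} follows exactly from (A)--(C). These assumptions treat the interactions among the light fields at leading order. The following are estimates of what is omitted.

\emph{Rescattering.} The $s$-channel part of $aV\to aV$ is resummed in $r_V$. The $u$-channel part gives $F_V$ a phase below $M^2$, equal in modulus to its $J=1$ partial wave $g_V^2s/(384\pi)$. At $s=M^2$ this is $0.04$ for our best limit on $g_W$ and $0.15$ for our limit on $g_B$.

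\emph{Gluons.} The coupling $g_{agg}$ first enters at two loops, through $V^*\to Va^*\to Vgg$. The relative size is $g_{agg}^2s/(32\pi^2)$, about 1\% at $2\TeV$ for $g_{agg}=1\TeV^{-1}$.

\emph{Real emission.} The process $q\bar q\to a\ell^+\ell^-$ adds events at high dilepton mass $m$. For a Born spectrum $d\sigma/ds\propto s^{-n}$, its relative size is $(g_V^2m^2/96\pi^2)\int_1^\infty dy\,(y-1)^3y^{-n-2}$. The integral is $0.10$ for $n=3.5$, to be compared with $2L>10$ for the virtual correction.

\emph{Diboson production.} ALP-mediated VBS followed by $WW\to\ell\nu\ell\nu$ also adds events. Scaling the cross sections of Ref.~\cite{VBS} suggests about one event in the bin used below at $\cW/f_a=0.68\TeV^{-1}$, against a deficit of ten. This contribution falls rapidly with $\cW$ and vanishes on the $\cB$ axis.

\section{Drell--Yan Analysis}\label{sec:analysis}

\subsection{Dilepton event counts}

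Let $\lambda$ be the ratio of the up-type to the down-type parton luminosity, and let $b=3g^2/g'^2$. Summing over chiralities, the neutral-current rate is proportional to
\begin{equation}
\lambda\big(|b\,r_W+r_B|^2+84|r_B|^2\big)+|b\,r_W-r_B|^2+24|r_B|^2
=A_W|r_W|^2+A_B|r_B|^2-b(\lambda-1)|r_W-r_B|^2,
\end{equation}
where $A_W=\lambda b(b+1)+b(b-1)$ and $A_B=\lambda(b+85)+25-b$. The last term is non-positive for $\lambda\ge1$. Therefore, at each mass below $M$,
\begin{equation}\label{eq.NC}
\frac{d\sigma}{d\sigma_{SM}}\le\frac{\omega}{(1+x_W)^2}+\frac{1-\omega}{(1+x_B)^2},\qquad \omega=\frac{A_W}{A_W+A_B}.
\end{equation}
At $2\TeV$, $g'^2/g^2\simeq0.33$. As $\lambda$ ranges from 1 to 3, which covers the values in the proton, $\omega$ ranges from $0.60$ to $0.54$. The two weights are thus at least $0.54$ and $0.40$. We lower them to $0.50$ and $0.37$ to allow for photon-initiated events and EW corrections.

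We use the highest bin, $m>m_0=1.8\TeV$, of the CMS Run~2 dilepton yields~\cite{CMSll}, reproduced in Tab.~\ref{tab:counts}. The sample has no event above $4\TeV$. We may therefore close the bin at $M$ without changing the observed counts.

\begin{table}[t]\centering
\begin{tabular}{c|ccc|cc}\toprule
Channel&Observed&SM total&SM DY&$q$ at $D=0$&$q$ at $D=0.150$\\\midrule
$ee$&44&$29.2\pm3.6$&26.8&4.42&8.11\\
$\mu\mu$&42&$44.3\pm3.4$&38.7&0.10&0.25\\\bottomrule
\end{tabular}
\caption{CMS yields for $m>1.8\TeV$~\cite{CMSll}, and the statistic of Eq.~\eqref{eq.q}.}\label{tab:counts}
\end{table}

To average over the bin we need the shape of the SM spectrum. The CMS predictions for DY above $0.6$, $0.9$, $1.3$ and $1.8\TeV$ are $8776$, $1806$, $353$ and $65.5$ events. They are well described by $m^{-2.7}e^{-1.6\,m/\mathrm{TeV}}$. We model the fraction of the bin above $m$ by $S=(m/m_0)^{-7}$. This is softer than the extrapolation up to $3.5\TeV$, beyond which 1\% of the events remain, so it underestimates the deficit.

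For $m_0<m<M$, evaluating Eq.~\eqref{eq.min} gives $L\ge6.07\,(m/m_0)^{-1/4}$. Also $w\ge0.99$ for $m_a\le100\GeV$. Hence
\begin{equation}\label{eq.xi}
x_V\ge\xi_V\,S^{-1/4},\qquad \xi_V=0.0205\,(g_V\cdot\mathrm{TeV})^2 .
\end{equation}
The variable $S$ is uniformly distributed, and the average is elementary:
\begin{equation}
R(\xi)=\int_0^1\frac{dS}{(1+\xi S^{-1/4})^2}
=1-\frac83\xi+6\xi^2-16\xi^3+20\xi^4\ln\frac{1+\xi}{\xi}-\frac{4\xi^4}{1+\xi}.
\end{equation}
The fractional deficit of DY events in the bin is then at least
\begin{equation}\label{eq.D}
D=0.50\,[1-R(\xi_W)]+0.37\,[1-R(\xi_B)] .
\end{equation}

The statistical treatment is that of Ref.~\cite{VBS}: a Poisson likelihood with one independent Gaussian nuisance parameter per channel. Consider a channel with $n$ observed events, prediction $\mu=N_{\rm tot}-D\,N_{\rm DY}$ and relative uncertainty $\delta$. Profiling the nuisance parameter gives, for $-2\ln$ of the likelihood,
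\begin{equation}\label{eq.q}
q=2\Big(\nu-n+n\ln\frac n\nu\Big)+\frac{(\nu/\mu-1)^2}{\delta^2},
\qquad \nu^2-\mu(1-\delta^2\mu)\,\nu-\delta^2\mu^2n=0,\quad \nu>0 .
\end{equation}
A point is excluded at 95\% CL when $q_{ee}+q_{\mu\mu}$ exceeds its SM value by $3.84$.

\subsection{Fits to the oblique parameters}

The charged-current rate is multiplied by $|r_W|^2$ alone. From the $\ell\nu$ spectrum, CMS measures $\mathcal W=(-1.2^{+0.5}_{-0.6})\times10^{-4}$~\cite{CMSlv}. A more recent CMS analysis, which adds dileptons and imposes $\mathcal W,\mathcal Y\ge0$, finds a 95\% credible region within $\mathcal W<7.8\times10^{-5}$~\cite{CMSWY}. We adopt this value, which lies four standard deviations above the $\ell\nu$ measurement.

The ALP spectrum lies below that of a contact term $\mathcal W$ wherever $1/(1+x_W)\le1-\mathcal Ws/m_W^2$. For a light ALP and $0.3\TeV<\sqrt s<E$, this condition is hardest to satisfy at $\sqrt s=E$. An upper limit on $\mathcal W$ therefore translates into
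\begin{equation}\label{eq.match}
g_W^2<\frac{96\pi^2}{w(E^2)\,L(E^2/M^2)}\;\frac{\mathcal W}{m_W^2-\mathcal WE^2},
\end{equation}
and likewise for $g_B$ and $\mathcal Y$.

This translation makes an assumption that the counting analysis does not need. We assume that the fit also rejects a spectrum lying below a rejected one at all energies up to $E$, and that higher energies carry negligible weight. The first property holds for a counting experiment. With correlated shape uncertainties it is an approximation, which we have not tested against the CMS likelihood. We therefore quote the two sets of limits separately.

\section{Results}\label{sec:results}

\subsection{Results from current measurements}

Table~\ref{tab:counts} shows that the exclusion threshold is reached at $D=0.150$. At that point both predictions lie below the data, so any larger deficit is excluded too. On the two axes, Eq.~\eqref{eq.D} gives $\xi_W<0.150$ and $\xi_B<0.230$. The function $D$ is increasing and concave in $(\xi_W,\xi_B)$. The allowed region is thus contained in the triangle defined by these intercepts, that is, in the ellipse
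\begin{equation}\label{eq.ellipse}
\Big(\frac{g_W}{2.71\TeV^{-1}}\Big)^2+\Big(\frac{g_B}{3.35\TeV^{-1}}\Big)^2<1 .
\end{equation}
Placing all events at the lower edge of the bin, with no model of the spectrum, would enlarge the axes by 14\%.

For the $\mathcal W$ fit we make the most conservative choice in Eq.~\eqref{eq.match}, $E=M$, and obtain
\begin{equation}\label{eq.strip}
|g_W|<1.64\TeV^{-1}.
\end{equation}
The dependence on $E$ is weak: $E=3$ and $2\TeV$ give $1.54$ and $1.43\TeV^{-1}$. Table~\ref{tab:bounds} lists the projections onto the couplings of Eq.~\eqref{eq.phys}, for $s_\theta^2=0.23$. The dilepton counts alone improve every observed VBS limit. With Eq.~\eqref{eq.strip} the gains range from $1.5$ to $1.9$, and the limit on $\cW$ is stronger than the VBS projection for the High Luminosity LHC (HL-LHC).

\begin{table}[t]\centering
\begin{tabular}{l|cc|cc}\toprule
Coupling&\multicolumn{2}{c|}{VBS~\cite{VBS}}&\multicolumn{2}{c}{This work}\\
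$[\mathrm{TeV}^{-1}]$&Run 2&$3000\,\mathrm{fb}^{-1}$ (proj.)&$\ell\ell$ counts&with $\mathcal W$ fit\\\midrule
$|\cW/f_a|$&0.75&0.55&0.68&0.41\\
$|\cB/f_a|$&1.59&0.79&0.84&0.84\\\midrule
$|g_{a\gamma\gamma}|$&4.99&2.43&2.66&2.66\\
$|g_{a\gamma Z}|$&5.54&2.94&3.63&3.63\\
$|g_{aZZ}|$&2.84&1.94&2.23&1.88\\
$|g_{aWW}|$&2.98&2.21&2.71&1.64\\\bottomrule
\end{tabular}
\caption{95\% upper limits for $m_a\le100\GeV$ and a $4\TeV$ EFT range. The last column is the intersection of the two 95\% regions \eqref{eq.ellipse} and \eqref{eq.strip}, and assumes that the ALP decays inside the detector.}\label{tab:bounds}
\end{table}

Both data sets have fluctuated upwards, which strengthens limits on a deficit. For the $\mathcal W$ fit, the expected reach $\mathcal W\lesssim1.1\times10^{-4}$ gives $|\cW/f_a|\lesssim0.5\TeV^{-1}$. This is still well below the expected VBS limit of $0.83\TeV^{-1}$. For the single dilepton bin, the expected limit is $D<0.26$, or about $1.0$ and $1.4\TeV^{-1}$ on $\cW/f_a$ and $\cB/f_a$. The gain from that bin thus relies on the dielectron excess.

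The full dilepton spectrum does not need this excess to reach similar values. The one-parameter fits of Ref.~\cite{CMSWY} give $\mathcal W<1.6\times10^{-4}$ and $\mathcal Y<3.5\times10^{-4}$, with expected limits of $2.0$ and $3.9\times10^{-4}$. Matched at a typical energy $E=2\TeV$, the observed values correspond to $|g_W|\lesssim2.1$ and $|g_B|\lesssim3.3\TeV^{-1}$. We regard this only as a cross-check, because the $\mathcal Y$ result depends strongly on $E$. The two-parameter fit of Ref.~\cite{CMSWY} also allows larger $\mathcal Y$, for which the contact amplitude changes sign within the data and no longer resembles $r_B$.

\subsection{Prospects for the HL-LHC}

Reference~\cite{Farina} projects $\mathcal W<0.45\times10^{-4}$ and $\mathcal Y<1.2\times10^{-4}$ with $3000\,\mathrm{fb}^{-1}$. Equation~\eqref{eq.match} with $E=M$ turns these into $|\cW/f_a|\lesssim0.30\TeV^{-1}$ and $|\cB/f_a|\lesssim0.54\TeV^{-1}$. These figures are indicative, since the projections are not restricted to $\sqrt s<M$.

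\subsection{Dependence on the ALP Mass and Decay Width}

The vacuum polarization sums over all ALP decays, so Eq.~\eqref{eq.main} does not involve the width of a narrow ALP. Decays matter only if on-shell ALPs add events to the selected sample. For dileptons this would require decays to isolated electrons or muons, which Eq.~\eqref{eq.L} does not give at leading order for $m_a\le100\GeV$.

In the $\ell\nu$ channel, $pp\to aW$ adds events if the ALP escapes the detector, with probability $P$. We estimate this effect as follows. The partonic rate relative to $\ell\nu$ production is $g_W^2s/(2g^2)$. The lepton takes a fraction $z$ of the $W$ momentum, with density $\frac32[z^2+(1-z)^2]$. The $s$-weighted spectrum above a given transverse mass falls faster than $m_T^{-2}$, which costs a factor of at most $\langle z^2\rangle=0.35$. Including the leptonic branching fraction, the excess is below $0.045\,Pg_W^2s$, against a deficit of $0.011\,g_W^2s$. For escaping ALPs, ATLAS finds $|\cW/f_a|<0.11\TeV^{-1}$~\cite{monoV}, that is, $Pg_W^2\lesssim0.2\TeV^{-2}$. For arbitrary $P$, the limit $0.41\TeV^{-1}$ would then relax to roughly $0.5\TeV^{-1}$.

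The deficit also persists for heavy ALPs. Since $L>\pi$, the bracket in Eq.~\eqref{eq.main} is at least $\pi w(M^2)$, even below the $aV$ threshold. Using this in place of $wL$ in Eq.~\eqref{eq.match} gives $|\cW/f_a|<0.59\TeV^{-1}$ for all $m_a\le1\TeV$. This holds provided that decays of the ALP to $W$ and $Z$ bosons do not populate the $\ell\nu$ tail appreciably.

\section{Comparison to Existing Bounds}\label{sec:comparison}

The VBS limits~\cite{VBS} are the direct point of comparison. They concern the same Lagrangian and mass range, and they also need no gluon coupling. They arise at tree level, with dimension-6 operators set to zero. Our limits allow for any universal heavy sector, but they can be evaded by non-universal physics, such as a $Z'$ that refills the DY tail. The two probes therefore remain complementary.

The closest work in method is the global fit of Ref.~\cite{Biekoetter}. It uses low-energy, Higgs and top data, and reports limits of order $1\TeV^{-1}$ on $\cW/f_a$ and $\cB/f_a$. It sets all dimension-6 coefficients to zero at $4\pi\TeV$. Our limit on $\cW$ is smaller, and that on $\cB$ is of the same order. For both couplings, Eq.~\eqref{eq.main} replaces that boundary condition with an inequality valid for a gap three times lower. References~\cite{Gross,Goertz} used DY data to constrain the charged matter behind a diphoton coupling in weakly coupled models. Such states are among the positive terms dropped in Eq.~\eqref{eq.disp}, so limits in specific models can be much stronger than ours.

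Searches for specific ALP decays, or for missing momentum~\cite{Brivio,monoV}, remain more sensitive where their assumptions hold. So do the gluon-fusion limits~\cite{Gavela,multiboson} when $g_{agg}$ is sizable. For $m_a$ well below $m_Z$, the $Z$ width gives a stronger limit on the single combination $g_{a\gamma Z}$~\cite{Brivio,VBS}.

\section{Conclusions}\label{sec:conclusions}

We have shown that an ALP coupled to the EW gauge bosons lowers the high-mass DY rate in any universal completion with a mass gap. The minimum effect is given by Eq.~\eqref{eq.main}. It is optimal for a massless ALP under assumptions (A)--(C), and it requires no choice of cutoff.

With the statistical prescription of the VBS analysis, CMS dilepton counts lower the observed limits on $|\cW/f_a|$ and $|\cB/f_a|$ from $0.75$ and $1.59\TeV^{-1}$ to $0.68$ and $0.84\TeV^{-1}$. The CMS fit to $\mathcal W$ brings the first down to $0.41\TeV^{-1}$, under the additional assumptions of Secs.~\ref{sec:analysis} and~\ref{sec:results}. A dedicated fit with $r_V=1/(1+\Pi_V)$ would remove the need to match onto a contact template and would make use of the whole spectrum.

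\appendix
\section{Minimum of the Dispersion Integral}\label{app:proof}

We set $M=1$, drop the index $V$, and write $\phi(x)=\Im F(x+i0)$ for $x>1$.

\paragraph{Regularity.} The map $k=\sqrt{1-z}$ takes the cut plane to $\Re k>0$. The function $f(k)=F\sqrt k/(1+k)$ satisfies
\begin{equation}
\|f\|^2\equiv\int_{-\infty}^\infty|f(ip)|^2dp=\int_1^\infty|F|^2\,\frac{dx}{x},
\end{equation}
which is finite because the dispersion relation converges. As usual in this method~\cite{Okubo,BGL}, we assume that $f$ belongs to the Hardy space $H^2$. This excludes, for instance, exponential growth at complex infinity. It implies that $F(z)/\sqrt{z+i}$ is in $H^2$ of the upper half-plane. The product of two such functions integrates to zero along the real line, which justifies closing the contours below.

Cauchy's formula and the Cauchy--Schwarz inequality give $|f(1)|^2\le\|f\|^2/4\pi$. Since $f(1)=F(0)/2$, we recover the standard bound
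\begin{equation}\label{eq.okubo}
\int_1^\infty|F|^2\,\frac{dx}{x}\ge\pi F(0)^2 .
\end{equation}

\paragraph{Positivity.} Integrate $F(z)^2/(z-\sigma)$ along the real axis, passing above the pole. The integral vanishes, and the pole contributes $-i\pi F(\sigma)^2$, which is imaginary. The real part therefore reads
\begin{equation}
\mathrm P\!\!\int_{-\infty}^{\infty}\frac{\Re F(x+i0)^2}{x-\sigma}\,dx=0 .
\end{equation}
Now $\Re F^2=|F|^2$ for $x<1$, while $\Re F^2=|F|^2-2\phi^2$ for $x>1$. It follows that
\begin{equation}\label{eq.form}
\mathrm P\!\!\int_0^\infty\frac{|F|^2dx}{x-\sigma}=\langle F,F\rangle,\qquad
\langle F_1,F_2\rangle\equiv\int_{-\infty}^0\frac{F_1F_2}{\sigma-x}\,dx+2\int_1^\infty\frac{\phi_1\phi_2}{x-\sigma}\,dx .
\end{equation}
Both weights are positive, so $\langle\cdot,\cdot\rangle$ is an inner product. It remains to find the function that represents evaluation at $z=0$.

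\paragraph{The extremal function.} Let $y(z)={}_2F_1(\frac14,\frac34;1;z)$ and $\tilde y(z)=y(1-z)$. The first is cut along $[1,\infty)$ and the second along $(-\infty,0]$. Both are $O(|z|^{-1/4})$ at infinity, and their derivatives are $O(|z|^{-5/4})$. The logarithmic connection formula~\cite[15.8.10]{DLMF} states that
\begin{equation}\label{eq.conn}
\tilde y(z)=\frac{1}{\pi\sqrt2}\Big[y(z)\ln\frac{64}{z}+z\,h(z)\Big],
\end{equation}
with $h$ real and analytic near $z=0$. Hence $\Im\tilde y(x+i0)=-y(x)/\sqrt2$ for $x<0$, and $\Im y(x+i0)=\tilde y(x)/\sqrt2$ for $x>1$. Define
\begin{equation}
F_*=\alpha y+(1-z)y',\qquad G=-\sqrt2\,\big[\alpha\tilde y+(1-z)\tilde y'\big],\qquad
\alpha=(1-\sigma)\frac{y'(1-\sigma)}{y(1-\sigma)}>0 .
\end{equation}
The function $F_*$ has at most a logarithmic singularity at $z=1$ and falls as $|z|^{-1/4}$, so it satisfies the regularity condition. At the origin, $F_*(0)=\alpha+\frac3{16}$. The same real differential operator acts on $y$ and $\tilde y$, and so
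\begin{equation}\label{eq.jumps}
\Im G(x+i0)=F_*(x)\quad(x<0),\qquad G(x)=-2\phi_*(x)\quad(x>1).
\end{equation}
In addition, $G$ is real for $x>0$, and $G(\sigma)=0$ by the choice of $\alpha$. Equation~\eqref{eq.conn} gives $G=1/(\pi z)+O(\ln z)$ near the origin.

Now take any $F$ of our class and integrate $FG/(z-\sigma)$ along the real axis, passing above $z=0$. There is no pole at $\sigma$, and the total vanishes. The small semicircle contributes $-i\pi$ times the residue $-F(0)/(\pi\sigma)$. By Eq.~\eqref{eq.jumps}, the imaginary part of the remaining integral is $-\langle F,F_*\rangle$. Therefore
\begin{equation}
\langle F,F_*\rangle=\frac{F(0)}{\sigma},\qquad\text{and in particular}\qquad\langle F_*,F_*\rangle=\frac{F_*(0)}{\sigma}.
\end{equation}
For $F(0)=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq.CS}
\langle F,F\rangle\ge\frac{1}{\sigma\,(\alpha+3/16)},
\end{equation}
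with equality for $F=F_*/F_*(0)$.

\paragraph{Closed form.} The Taylor coefficients of $y(u)=\sum_na_nu^n$ are positive and obey $(n+1)^2a_{n+1}=(n^2+n+\frac3{16})a_n$. Thus
\begin{equation}
(1-u)\,y'(u)=\frac3{16}\sum_n\frac{a_n\,u^n}{n+1}=\frac3{16}\,y_2(u),\qquad y_2(u)\equiv{}_2F_1(\tfrac14,\tfrac34;2;u).
\end{equation}
With $u=1-\sigma$ this gives $\sigma\alpha=\frac3{16}u\,y_2/y$. The right-hand side of Eq.~\eqref{eq.CS} becomes
\begin{equation}
L=\frac{16/3}{1-u\,(1-y_2/y)},
\end{equation}
which is Eq.~\eqref{eq.min}. The ratio $y_2/y$ is the mean of $1/(n+1)$ with weights $a_nu^n$. It is at most one and decreases with $u$. Hence $L\ge16/3$, and $L$ decreases with $\sigma$. Finally, Gauss's formula gives $y_2(1)=16/(3\pi\sqrt2)$. Together with Eq.~\eqref{eq.conn}, this yields $L\simeq\ln(64/\sigma)$ for $\sigma\to0$.

\end{document}
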